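\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[lmargin=.8in,rmargin=.8in,tmargin=1in,bmargin=1in]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}

\begin{document}
\title{The Range of the Isoperimetric Inequality for the Second Eigenvalue of the Robin Plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set of Robin parameters $\alpha$ for which a ball of radius $R$ in $\RR^d$ maximizes the second eigenvalue of the Robin plate under tension $\tau$, among domains of equal volume. Chasman and Langford proved that this set contains $[-\tau/R,0]$. For small tension we determine it completely, in every dimension $d\geq2$. It is the interval $[\alpha_c,0]$, where $\alpha_c\sim-\frac{d+2}{2}\tau/R$ is the first negative parameter at which the two lowest eigenvalues of the ball meet. For arbitrary tension we show that the set is bounded and contains $[-\frac{2d+3}{d+3}\tau/R,0]$. This also enlarges the known range for the Robin membrane when $d\geq3$. The main new tool is a weighted isoperimetric inequality, proved by optimal transport, in which every translate of the ball gives equality.
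\end{abstract}

\section{Introduction}
Let $\Omega\subset\RR^d$, $d\geq2$, be a $C^\infty$ bounded domain, and let $\Omega^*$ be a ball of the same volume, with radius $R$. For tension $\tau>0$ and Robin parameter $\alpha\in\RR$, the Robin plate problem is
\[
\begin{cases}
\Delta^2u-\tau\Delta u=\Lambda u&\text{in }\Omega,\\
\frac{\partial^2u}{\partial n^2}=0&\text{on }\partial\Omega,\\
\tau\frac{\partial u}{\partial n}-\frac{\partial\Delta u}{\partial n}-\dv_{\partial\Omega}[P_{\partial\Omega}((D^2u)n)]+\alpha u=0&\text{on }\partial\Omega,
\end{cases}
\]
where $P_{\partial\Omega}$ is the tangential projection. Its eigenvalues $\Lambda_1\leq\Lambda_2\leq\cdots$ are the min-max values on $H^2(\Omega)$ of
\[
\frac{\int_\Omega(|D^2u|^2+\tau|Du|^2)\,dx+\alpha\int_{\partial\Omega}u^2\,dS}{\int_\Omega u^2\,dx}.
\]
We ask for which $\alpha$ the inequality
\begin{equation}\label{main}
\Lambda_2(\Omega;\tau,\alpha)\leq\Lambda_2(\Omega^*;\tau,\alpha)
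\end{equation}
holds for every $\Omega$ of the given volume. Our starting point is a theorem of Chasman and Langford \cite{CL}.

\begin{thmA}
Inequality \eqref{main} holds for $-\tau/R\leq\alpha\leq0$. If $-\tau/R<\alpha<0$, only balls give equality.
\end{thmA}

The endpoint $-\tau/R$ is where $\Lambda_2(\Omega^*)$ vanishes. Our first result goes past it for every tension.

\begin{thm}\label{thm1}
For every $\tau>0$, inequality \eqref{main} holds when
\[
-\frac{2d+3}{d+3}\,\frac{\tau}{R}\leq\alpha\leq0,
\]
and for negative $\alpha$ in this range only balls give equality. On the other hand, \eqref{main} fails for some spherical shell whenever $\alpha>0$, and whenever $\alpha$ is sufficiently negative in terms of $d$, $\tau$ and $R$.
\end{thm}

For small tension we find the whole range.

\begin{thm}\label{thm2}
There is $\tau_d>0$, depending only on $d$, with the following property. Let $0<\tau R^2\leq\tau_d$, and let $\alpha_c$ be the largest negative $\alpha$ with $\Lambda_1(\Omega^*;\tau,\alpha)=\Lambda_2(\Omega^*;\tau,\alpha)$. Then \eqref{main} holds for all $\Omega$ of volume $|\Omega^*|$ if and only if
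\[
\alpha_c\leq\alpha\leq0.
\]
For $\alpha_c\leq\alpha<0$ only balls give equality. Moreover,
\[
\alpha_c=-\frac{d+2}{2}\,\frac{\tau}{R}\,\bigl(1+O(\tau R^2)\bigr).
\]
\end{thm}

In particular, the factor $\frac{2d+3}{d+3}$ in Theorem \ref{thm1} cannot be replaced by a number larger than $\frac{d+2}2$. We do not determine the exact range for larger tension, and our constant $\tau_d$ is not explicit.

Let $\lambda_2(\Omega;\alpha)$ be the second eigenvalue of $-\Delta$ with the boundary condition $\partial u/\partial n+\alpha u=0$. Freitas and Laugesen \cite{FL} proved that the ball maximizes $\lambda_2$ for $-\frac{d+1}{d}R^{-1}\leq\alpha\leq0$, and asked how much further this persists. The following range is larger whenever $d\geq3$.

\begin{corollary}\label{cor}
If $-\frac{2d+3}{d+3}R^{-1}\leq\alpha\leq0$, then $\lambda_2(\Omega;\alpha)\leq\lambda_2(\Omega^*;\alpha)$.
\end{corollary}

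These inequalities descend from Weinberger's theorem on the free membrane \cite{W}. For plates, the case $\alpha=0$ is due to Chasman \cite{C}, and the Steklov case to Buoso and Provenzano \cite{BP}. Buoso and Kennedy \cite{BK} studied asymptotics and shape derivatives for general Robin plates. The membrane result of \cite{FL} has been carried to space forms by Li, Wang and Wu \cite{LWW} and made quantitative by Chen, Song and Zou \cite{CSZ}. Shells first appeared as counterexamples for negative Robin parameters in work of Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK}. We know of no earlier extension of the range in Theorem A.

We use the linearly extended trial functions and the center of mass argument of \cite{C,CL}. In \cite{CL}, following \cite{FL}, the boundary integral is estimated by applying the divergence theorem to a radial field. We estimate part of it with an optimal transport map instead, as in the transport proof of the isoperimetric inequality (see \cite{FMP}). To reach $\alpha_c$ itself we also need the stability theorem of Fusco and Julin \cite{FJ}.

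Section 2 describes the eigenfunctions of the ball, and Section 3 proves the boundary estimates. Sections 4 and 5 construct trial functions for arbitrary and for small tension. Section 6 gives conditions under which an ellipsoid or a shell beats the ball, and Section 7 verifies the condition for shells. The main results are proved in Section 8.

\section{Eigenfunctions of the Unit Ball}
Since $\Lambda_k(\Omega;\tau,\alpha)=R^{-4}\Lambda_k(R^{-1}\Omega;R^2\tau,R^3\alpha)$, we assume from now on that $|\Omega|=|\BB|$, where $\BB$ is the unit ball. We write $r=|x|$ and $B_s=s\BB$. Constants $c,C>0$ and $O$-terms depend only on $d$, except in Lemmas \ref{lem:shell} and \ref{lem:large}. For $m\geq0$ put
\[
t=1/\tau,\qquad\beta=-\alpha/\tau,\qquad M=m\tau,
\]
\[
q_\Omega(u)=\int_\Omega\bigl(t|D^2u|^2+|Du|^2+mu^2\bigr)\,dx-\beta\int_{\partial\Omega}u^2\,dS.
\]
Let $v$ be a first eigenfunction of $\Omega$. If $q_\Omega(u)<0$ for some $u$ orthogonal to $v$ in $L^2$, then $\Lambda_2(\Omega)<-M$. If $q_\Omega$ is positive definite on a subspace of codimension one, then $\Lambda_2(\Omega)>-M$.

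Let $u=\rho(r)\mathcal Y_\ell$, where $\mathcal Y_\ell$ is a spherical harmonic of degree $\ell$ with mean square one, and let $F=\ell(\ell+d-2)$. The means of $|D^2u|^2$ and $|Du|^2$ over the sphere of radius $r$ are (see \cite{CL})
\begin{equation}\label{sector}
\rho''^2+\frac{d-1}{r^2}\rho'^2+\frac{2F}{r^4}\Bigl(r\rho'-\frac32\rho\Bigr)^2+\frac{F(F-d-\frac12)}{r^4}\rho^2
\qquad\text{and}\qquad\rho'^2+\frac F{r^2}\rho^2.
\end{equation}
Both increase with $\ell\geq1$. Let $\beta_\ell(m)$ be the minimum of $|\partial\BB|^{-1}\int_\BB(t|D^2u|^2+|Du|^2+mu^2)$ over such $u$ with $\rho(1)=1$. Then $\beta_1<\beta_2<\cdots$. Each $\beta_\ell$ is continuous and strictly increasing in $m$, and tends to infinity with $m$ by the trace inequality. The minimizer solves
\[
t\Delta^2u-\Delta u+mu=0\ \text{ in }\BB,\qquad u_{rr}=0\ \text{ on }\partial\BB.
\]
It is smooth on $\overline\BB$ and depends continuously on the parameters.

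\begin{lem}\label{lem:ball}
Let $\beta=\beta_1(m)$. Then $\Lambda_2(\BB)=-M$. We have $\Lambda_1(\BB)<\Lambda_2(\BB)$ exactly when $\beta_0(m)<\beta$. If $\beta_0(m)>\beta$, then $\Lambda_1(\BB)=\dots=\Lambda_d(\BB)<\Lambda_{d+1}(\BB)$.
\end{lem}
\begin{proof}
The form $q_\BB$ is positive definite on functions vanishing on $\partial\BB$. So for each $\mathcal Y_\ell$ it has at most one nonpositive eigenvalue, and its lowest eigenvalue has the sign of $\beta_\ell(m)-\beta$. The degrees $0$ and $1$ have multiplicities $1$ and $d\geq2$.
\end{proof}

For $\ell=0,1$, write the minimizer, up to a constant factor, as $g(r)x_1^\ell$ with $g(1)=1$. Put $n=d+2\ell$ and
\[
p=\frac{g'}r,\qquad Y(r)=m\int_0^1s^{n-1}g(rs)\,ds,\qquad\Delta_n=\partial_r^2+\frac{n-1}r\partial_r.
\]
We have $\Delta(gx_1^\ell)=(\Delta_ng)x_1^\ell$ and $(\Delta_ng)'=r\Delta_{n+2}p$. One integration of the equation therefore gives
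\begin{equation}\label{ode}
-t\Delta_{n+2}p+p=Y,\qquad p'(1)+(2\ell+1)p(1)=0.
\end{equation}
This second order Robin problem obeys the maximum principle. Testing the weak equation with $x_1^\ell$, and differentiating the minimum in $m$, we find
\begin{equation}\label{beta}
\beta_\ell(m)=\ell+Y(1),\qquad\beta_\ell'(m)=\int_0^1r^{n-1}g^2\,dr.
\end{equation}
In particular, $m\mapsto\beta_1(m)$ maps $[0,\infty)$ onto $[1,\infty)$.

From now on $\beta=\beta_1(m)$, the letters $g,p,Y$ refer to $\ell=1$, and $g_0$ is the profile for $\ell=0$. We set
\[
\eps=\beta-1=Y(1),\qquad p_1=p(1),\qquad\rho=rg,\qquad u_k=g(r)x_k.
\]
For any extension of $\rho$ beyond $r=1$, the interior integrands of the forms $q(u_k)$ add up to
\[
E=t\rho''^2+3(d-1)tg'^2+\rho'^2+(d-1)g^2+m\rho^2.
\]
We also define
\[
H=E-\beta\bigl(2\rho\rho'+(d-1)\rho^2/r\bigr),
\]
so that $\sum_kq_{B_s}(u_k)=\int_{B_s}H\,dx$. Note that $H(0)=E(0)=d\,g(0)^2$.

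\begin{lem}\label{lem:profile}
Suppose $0\leq\eps\leq1$. Then $m\leq\eps(d+2+\eps)$ and $3tp_1\leq\eps/(d+4)$. On $[0,1]$,
\[
0\leq rp_1\leq p\leq\eps,\qquad1-\eps/2\leq g\leq1,\qquad\rho''\geq0.
\]
\end{lem}
\begin{proof}
Suppose $g\geq0$. Then $Y\geq0$, so $p\geq0$ and both $g$ and $Y$ increase. Hence $p\leq Y(1)=\eps$ and $g\geq1-\eps(1-r^2)/2\geq1/2$. Since $g\equiv1$ when $m=0$, continuity in $m$ shows that these bounds hold throughout the range $\eps\leq1$. They give
\[
\eps=Y(1)\geq\frac m{d+2}\Bigl(1-\frac\eps{d+4}\Bigr),
\]
and so $m\leq\eps(d+2+\eps)$. Integrating \eqref{ode} against $r^{d+3}$ gives $3tp_1\leq\eps/(d+4)$.

Next, $0\leq Y'\leq m\eps r/(d+4)\leq\eps r$, so $Y\geq\eps(1+r^2)/2\geq p_1r$. Thus $p_1r$ is a subsolution of the equation in \eqref{ode}, and it agrees with $p$ at $r=1$. Hence $p\geq p_1r$. Finally $\rho''=ry$, where $y=3p+rp'$ satisfies $y(1)=0$ and
\[
-t\Delta_{d+4}y+y=5Y+rY'-2p\geq\tfrac52\eps-2\eps\geq0.\qedhere
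\]
\end{proof}

\begin{lem}\label{lem:cross}
There is $M_0=M_0(d)>0$ such that the following holds for small $\tau$ and $0\leq M\leq M_0$.
\begin{enumerate}
\item The functions $g-1$ and $g_0-1$ are $O(M)$ in $C^3(\overline\BB)$, and $0<g(0)\leq1$.
\item $\beta_0=\frac md(1+O(M))$ and $\beta_1=1+\frac m{d+2}(1+O(M))$.
\item The difference $\beta_0-\beta_1$ increases strictly in $m$ and vanishes at one point $m_c\leq d(d+2)$. There $\beta_1(m_c)=\frac{d+2}2+O(\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
For either value of $\ell$, the function $\tau\|Y\|_\infty(3-r^2)$ is a barrier for \eqref{ode}. Thus $\|g-1\|_\infty\leq\|p\|_\infty\leq CM\|g\|_\infty$, and elliptic estimates give the $C^3$ bounds. In particular $g>0$, so $p\geq0$ and $g(0)\leq1$. The rest follows from \eqref{beta}, which gives $(\beta_0-\beta_1)'=\frac2{d(d+2)}+O(M)$, and from $(\beta_0-\beta_1)(0)=-1$.
\end{proof}

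\section{Estimates for the Boundary Integral}
By the theorems of Brenier and McCann \cite[Chapters 2 and 4]{V}, there are convex Lipschitz functions $\varphi,\psi$ on $\RR^d$, with $|D\varphi|\leq1$, such that $T=D\varphi:\Omega\to\BB$ and $S=D\psi:\BB\to\Omega$ preserve measure and are inverse to each other almost everywhere. Their Alexandrov Hessians have determinant one almost everywhere in $\Omega$ and $\BB$, respectively. For locally Lipschitz $f$ and $a\in\RR^d$, define
\begin{align*}
\Sigma(f)&=\int_{\partial\Omega}f\,dS-\int_\Omega(d\,f+Df\cdot T)\,dx,\\
\cD(a)&=\int_{\partial\Omega}|x-a|^2\,dS-d\int_\Omega|x-a|^2\,dx-\frac{2d}{d+2}|\BB|.
\end{align*}
If $\Omega$ is a ball, then $\cD(a)=0$ for every $a$.

\begin{lem}\label{lem:transport}
\begin{enumerate}
\item If $f\geq0$, then $\Sigma(f)\geq0$.
\item If $f\geq0$ is $C^1$ and convex, then $\int_{\partial\Omega}f\geq d\int_\Omega f$.
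\item $\cD(a)=\cD_0+\Sigma(|x-a|^2)\geq0$, where $\cD_0=2\int_\BB(S(z)-z)\cdot z\,dz\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
The arithmetic-geometric mean inequality gives $\Delta\varphi\geq d$ in $\Omega$ as distributions, and $\Delta\varphi\geq0$ everywhere. Applying the divergence theorem to $f$ times a mollification of $D\varphi$ proves part 1.

Let $\omega_\eta$ be a standard mollifier, $\psi_\eta(z)=(1-\eta)^{-2}(\psi*\omega_\eta)((1-\eta)z)$ and $S_\eta=D\psi_\eta$. Then $S_\eta\to S$ boundedly almost everywhere. Also $\det D^2\psi_\eta\geq1$ on $\BB$, by concavity of $\det^{1/d}$. Put $\phi=(1-|z|^2)/2$. For smooth convex $f$,
\[
\int_\Omega Df\cdot T\,dx=\lim_{\eta\to0}\int_\BB Df(S_\eta)\cdot z\,dz=\lim_{\eta\to0}\int_\BB\phi\,\mathrm{tr}\bigl(D^2f(S_\eta)D^2\psi_\eta\bigr)\,dz\geq0.
\]
Part 2 follows by approximation. For $f=|x-a|^2$ the left side equals $2\int_\BB S\cdot z=\cD_0+\frac{2d}{d+2}|\BB|$, and
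\begin{equation}\label{D0}
\cD_0=\lim_{\eta\to0}2\int_\BB\phi\,(\Delta\psi_\eta-d)\,dz\geq0.\qedhere
\end{equation}
\end{proof}

We need a stable form of part 3 that is uniform in $a$. Write $P$ for perimeter. The theorem of Fusco and Julin \cite{FJ}, combined with the divergence theorem, says that if $G$ has finite perimeter and $|G|=|B_s|$ with $\frac12\leq s\leq1$, then for some $y$
\begin{equation}\label{FJ}
\int_{G\triangle(y+B_s)}\Bigl|\frac1{|x-y|}-\frac1s\Bigr|\,dx\leq C\bigl(P(G)-P(B_s)\bigr).
\end{equation}
Let $\Phi(r)=\min(r^2,4)$ and
\[
\cA=\min_y\int_{\Omega\triangle(y+\BB)}\bigl|\Phi(|x-y|)-1\bigr|\,dx=\min_y\int_\Omega\Phi(|x-y|)\,dx-\int_\BB\Phi\,dx.
\]
Then $\cA\leq C$, and $\cA>0$ unless $\Omega$ is a ball.

\begin{lem}\label{lem:stab}
Translate $\Omega$ so that this minimum is attained at $y=0$. Then $\int_{\Omega\cap B_2}x\,dx=0$, $|\Omega\setminus B_2|\leq\cA$, and
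\[
\cA\int_\Omega|x-a|^2\,dx+\int_{\Omega\setminus B_2}|x-a|^2\,dx\leq C\cD(a)\qquad\text{for all }a\in\RR^d.
\]
\end{lem}
\begin{proof}
The first claim is the first order condition at the minimum, and the second is immediate.

\emph{Step 1: $\cA\leq C\cD_0$.} Let $\Psi(s)=s^2/2$ for $s\leq1$ and $\Psi(s)=s-1/2$ for $s\geq1$. Choose a ball $B'=B_s$, with $s=s(d)<1$, outside which $|z|^2-d\phi\geq1/2$. Let $\xi=S_\eta-z-y$, where $y$ is chosen so that $\xi$ has mean zero on $B'$. The eigenvalues $\sigma_i$ of $D^2\psi_\eta$ have product at least one, so
\[
\Delta\psi_\eta-d\geq\sum_i(\sigma_i-1-\log\sigma_i)\geq c\Psi(|D\xi|).
\]
Put $h=\Psi(|\xi|)$. Then $|Dh|\leq\min(1,|\xi|)|D\xi|\leq\frac14h+C\Psi(|D\xi|)$. The bound $|\xi(z)|\leq C\int_{B'}|D\xi(w)||z-w|^{1-d}dw$ on $B'$ and Jensen's inequality give $\int_{B'}h\leq C\int_{B'}\Psi(|D\xi|)$. The identity $\int_\BB(|z|^2-d\phi)h=\int_\BB\phi\,z\cdot Dh$ now yields
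\[
\int_\BB\Psi(|\xi|)\leq C\int_\BB\phi\,\Psi(|D\xi|).
\]
Letting $\eta\to0$ and using \eqref{D0}, we find $y$ such that $\xi=S-z-y$ satisfies $\int_\BB\Psi(|\xi|)\leq C\cD_0$. The gradient of $\Psi(|x|)$ is bounded, Lipschitz, and equal to $x$ on $\BB$. Since $|\Phi-1|\leq C|\Psi-\frac12|$, it follows that
\[
c\cA\leq\int_\BB\bigl(\Psi(|z+\xi|)-\Psi(|z|)\bigr)\,dz\leq\int_\BB\bigl(z\cdot\xi+C\Psi(|\xi|)\bigr)\,dz\leq C\cD_0.
\]

\emph{Step 2.} Every $G\subset\Omega$ of finite perimeter satisfies
\begin{equation}\label{subsets}
P(G)-d|G|\geq c\bigl(\cA|G|+|G\setminus B_2|\bigr).
\end{equation}
Indeed, if $|G|=|B_s|$, the left side equals $P(G)-P(B_s)+d|\BB|s^{d-1}(1-s)$. For $s\leq1/2$ this is at least $d|G|$. For $s\geq1/2$ it is at least $c\cA$, by \eqref{FJ} and the bounds
\[
|\Phi(r)-1|\leq C|r^{-1}-s^{-1}|+2(1-s),\qquad|\Omega\setminus G|=|\BB\setminus B_s|\leq C(1-s).
\]
In both cases \eqref{subsets} follows.

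\emph{Step 3.} Let $\pi(x)=(1-2/r)_+x$ and $w=(|\pi(x)-a|-2)_+^2$. Then $w\leq|x-a|^2\leq2w+32$ and $|Dw|\leq2\sqrt w$, and $Dw=0$ on $B_2$. Apply \eqref{subsets} to the sets $\Omega\cap\{w>s\}$ and integrate in $s$. The coarea formula and Lemma \ref{lem:transport} give
\[
c\Bigl(\cA\int_\Omega w+\int_{\Omega\setminus B_2}w\Bigr)\leq\int_{\partial\Omega}w+\int_\Omega(|Dw|-d\,w)\leq\Sigma(w)+2\int_\Omega|Dw|\leq\cD(a)+4\int_{\Omega\setminus B_2}\sqrt w.
\]
Now use $4\sqrt w\leq\frac c2w+C$, together with $|\Omega\setminus B_2|\leq\cA\leq C\cD(a)$.
\end{proof}

\section{Constructing the Trial Functions}
\begin{lem}\label{lem:criterion}
Suppose $m<\beta d$. Extend $\rho$ to a $C^2$ function on $[0,\infty)$ that is affine with positive slope for large $r$. Let $\mu,\kappa\geq0$ be such that $f=\mu r^2+\kappa(r-1)_+^2\leq\rho^2$, and put
\[
H_*=H+\beta\bigl(f'+(d-1)f/r-d\,f\bigr).
\]
If $H_*>H_*(1)$ on $(0,1)$ and $H_*<H_*(1)$ on $(1,\infty)$, then $\Lambda_2(\Omega)<-M$ unless $\Omega$ is a ball.
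\end{lem}
\begin{proof}
If $\int_\Omega v=0$, use the trial function $1$, for which $q_\Omega(1)\leq(m-\beta d)|\Omega|<0$. Otherwise we may assume $\int_\Omega v>0$. As in \cite{CL}, the function
\[
y\mapsto\int_\Omega v(x)\int_0^{|x-y|}\rho(s)\,ds\,dx
\]
tends to infinity with $|y|$. Moving the origin to a minimum point makes every $u_k$ orthogonal to $v$.

Split $\rho^2=(\rho^2-f)+f$. The divergence theorem for the first term and Lemma \ref{lem:transport} for the second give
\[
\int_{\partial\Omega}\rho^2\,dS\geq\int_\Omega\Bigl(\dv\bigl((\rho^2-f)\tfrac xr\bigr)+d\,f\Bigr)\,dx+\frac{2d\mu}{d+2}|\BB|,
\]
with equality for $\Omega=\BB$. Since $q_\BB(u_k)=0$, we obtain
\[
\sum_kq_\Omega(u_k)\leq\int_\Omega H_*-\int_\BB H_*=-\int_{\Omega\triangle\BB}|H_*-H_*(1)|\,dx.
\]
This is negative unless $\Omega=\BB$.
\end{proof}

\begin{proposition}\label{prop:all}
If $0\leq\eps\leq d/(d+3)$ and $\Omega$ is not a ball, then $\Lambda_2(\Omega)<-M$.
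\end{proposition}
\begin{proof}
Lemma \ref{lem:profile} gives $m<d$. Put $A=\rho'(1)=1+p_1$, extend $\rho$ by $1+A(r-1)$, and choose
\[
\mu=(1-\eps/2)^2,\qquad b=\beta\mu=1-\tfrac34\eps^2+\tfrac14\eps^3,\qquad\beta\kappa=A^2-b\geq0.
\]
Then $f\leq\rho^2$. Let
\[
\zeta=\beta\rho-\rho',\qquad\zeta_1=\zeta(1)=\eps-p_1,\qquad\omega=\beta^2+(d-1)\eps-m.
\]
By Lemma \ref{lem:profile}, $\zeta_1\geq0$ and $\omega\geq1-\eps$. Completing the square in $H$, and writing $s=(r-1)_+$, we have
\begin{equation}\label{Hstar}
\begin{split}
H_*(r)-H_*(1)={}&t\rho''^2+3(d-1)t(g'^2-p_1^2)+\zeta^2-\zeta_1^2+\omega(1-\rho^2)\\
&+(1-r)\bigl[(d-1)(1-\eps r)g^2+b(dr-1)\bigr]+\beta\kappa s\bigl[2+(d-1)s/r-d\,s\bigr].
\end{split}
\end{equation}

\emph{The interval $0<r<1$.} We use Lemma \ref{lem:profile} throughout. Since $g'\geq r^2p_1$,
\[
3(d-1)t(p_1^2-g'^2)\leq\eps p_1(1-r^4)\leq\eps p_1(1-r)(1+3r).
\]
Convexity of $\rho$ gives $\zeta'\leq\beta A$, and $A\zeta_1\leq\eps$. So $\zeta_1^2-\zeta^2$ is at most $2\zeta_1(\zeta_1-\zeta)\leq2\beta\eps(1-r)$. It is also at most $\zeta_1^2$. Averaging these two bounds with weights $r$ and $1-r$ gives
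\[
\zeta_1^2-\zeta^2\leq(1-r)(\zeta_1^2+2\beta\eps r).
\]
Moreover $\eps p_1+\zeta_1^2\leq\eps^2$, $0\leq\rho\leq r$ and $g^2\geq\mu$. Therefore
\[
\frac{H_*(r)-H_*(1)}{1-r}\geq(1-\eps)(1+r)+\mu\bigl[d-2-\eps+(d+\eps)r\bigr]-\eps^2-(5\eps^2+2\eps)r.
\]
The right side is affine in $r$. Since $\frac14\leq\mu\leq1$, its value at $r=0$ is at least
\[
\frac{d+6}4-\beta^2\geq\frac{(d-3)^2(d+2)}{4(d+3)^2}\geq0.
\]
Its value at $r=1$ decreases with $\eps$ and satisfies
\[
2-4\eps-6\eps^2+2(d-1)\mu\geq\frac{d(d^2-5d+24)}{2(d+3)^2}>0.
\]
Hence $H_*>H_*(1)$ on $(0,1)$.

\emph{The interval $r>1$.} Put $\sigma=s/r\in(0,1)$. Here $\rho''=0$, $g'=p_1/r^2$, $\zeta=\zeta_1+\beta As$ and $g=1+p_1\sigma$. Also $sg^2=A^2s-2Ap_1\sigma+p_1^2\sigma(1-\sigma)$. Substituting in \eqref{Hstar} gives
\begin{align*}
\frac{H_*(r)-H_*(1)}s&\leq(m-d)A^2s+2A(\beta\zeta_1-\omega)+(A^2-b)(2+(d-1)\sigma)\\
&\qquad-(d-1)\bigl(b+1-\eps+2p_1\sigma+\eps p_1^2\sigma+p_1^2\sigma^2\bigr)\\
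&\leq2\eps(1+p_1)(2+\eps-p_1)-2b+(d-1)\bigl[\sigma(1-b)-b-1+\eps+p_1^2\sigma(1-\eps-\sigma)\bigr]\\
&\leq3\eps+4\eps^2-d\bigl[2b-\eps-\tfrac14\eps^2(1-\eps)^2\bigr].
\end{align*}
The last step uses $p_1\leq\eps$ and $\sigma(1-\eps-\sigma)\leq(1-\eps)^2/4$. The final bracket is at least $(1-\eps)(2+\eps/2)$. Since $3\eps\leq d(1-\eps)$, the whole expression is at most $-d(1-\eps)(1-\frac56\eps)<0$. Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Trial Functions for Small Tension}
At $m=m_c$ the lowest eigenspace of the ball contains a radial function as well as the $u_k$. Near that point we use all $d+1$ functions.

\begin{proposition}\label{prop:small}
If $\tau$ is small enough in terms of $d$, if $0\leq m\leq m_c$, and if $\Omega$ is not a ball, then $\Lambda_2(\Omega)<-M$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cross}, we can extend $g$ and $g_0$ radially so that $g-1$ and $g_0-1$ are supported in $B_2$ and are $O(\tau)$ in $C^3(\RR^d)$. Put $\gamma=\beta d-m$. Since $\beta\geq\beta_0(m)$, we have $\gamma\geq-C\tau$. Let $K$ and then $K'$ be large constants depending on $d$.

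\emph{Case 1: $\gamma\geq K\tau$.} Take $\rho=rg$, $\kappa=0$ and $\mu=\min g^2=1-O(\tau)$ in Lemma \ref{lem:criterion}. The derivative of $H_*+\gamma r^2$ is $O(\tau(1+r))$, so
\[
H_*(r)-H_*(1)=(\gamma+O(\tau))(1-r^2).
\]
The lemma applies if $K$ is large.

In the remaining cases $|\gamma|\leq K\tau$, and hence $\beta=\frac{d+2}2+O(\tau)$. Position $\Omega$ as in Lemma \ref{lem:stab}. We shall find functions $w_0,\dots,w_d$ and a number $c_\Omega>0$ such that
\begin{equation}\label{goal}
F_\Omega(b):=\sum_{k=1}^dq_\Omega(w_k+b_kw_0)\leq-c_\Omega(1+|b|^2)\qquad\text{for all }b\in\RR^d.
\end{equation}
This suffices. Letting $|b|\to\infty$ shows that $q_\Omega(w_0)<0$, so we are done if $w_0$ is orthogonal to $v$. If it is not, choose $b$ so that every $w_k+b_kw_0$ is orthogonal to $v$.

\emph{Case 2: $|\gamma|\leq K\tau$ and $\cA\geq K'\tau$.} Take $w_0=1$ and $w_k=x_k$. Since $\int_\Omega|x+b|^2\geq c$, Lemma \ref{lem:stab} gives
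\[
F_\Omega(b)=d|\BB|\Bigl(1-\frac{2\beta}{d+2}\Bigr)-\gamma\int_\Omega|x+b|^2-\beta\cD(-b)\leq(C\tau-c\cA)\int_\Omega|x+b|^2.
\]
This proves \eqref{goal} if $K'$ is large.

\emph{Case 3: $|\gamma|\leq K\tau$ and $\cA<K'\tau$.} Now $|\Omega\cap B_2|\geq|\BB|/2$, so Lemma \ref{lem:stab} gives
\begin{equation}\label{stab2}
(1+|a|^2)\cA+\int_{\Omega\setminus B_2}|x-a|^2\leq C\cD(a).
\end{equation}
Take $w_0=g_0$ and $w_k=u_k$, and put $U=gx+g_0b$. Then $F_\BB(b)=|b|^2(\beta_0-\beta)|\partial\BB|\leq0$.

There are $\mu=1-C\tau$ and $a\in\RR^d$, with $|a+b|\leq C\tau$, such that
\[
f:=|U|^2-\mu|x-a|^2\geq0\quad\text{on }\RR^d.
\]
Indeed, if $|b|\leq4$, then $U-x-b$ is $O(\tau)$ in $C^1$, and we take $a$ to be the zero of $U$. If $|b|>4$, take $a=-b$. Then $U-x-b$ is $O(\tau|b|)$ and is supported in $B_2$, where $|x+b|\geq|b|/2$.

Fix a smooth field $X=\chi(r)x/r$, with $0\leq\chi\leq1$, $\chi(1)=1$ and $\chi$ supported in $(\frac12,2)$. Then $\int_{\partial\Omega}f\geq\int_\Omega\dv(fX)$, with equality for $\BB$. Consequently
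\[
F_\Omega(b)\leq F_\Omega(b)-F_\BB(b)\leq-\beta\mu\cD(a)+\int_\Omega h-\int_\BB h,
\]
where
\[
h=t|D^2U|^2+(|DU|^2-d)+mf-\mu\gamma|x-a|^2-\beta\dv(fX).
\]
The Lipschitz norm of $h$ on $B_2$ is $O(\tau(1+|a|^2))$. Outside $B_2$ we have $|h|\leq C\tau(1+|x-a|^2)$.

By rotational symmetry, each term of $h$ is a polynomial of degree at most one in $x$ with radial coefficients. So $h=h_0+h_1\cdot x$ on $\partial\BB$, where $h_0\in\RR$ and $h_1\in\RR^d$ are $O(\tau(1+|a|^2))$. The function $\tilde h=h_0+(h_1\cdot x)1_{B_2}$ has the same integral over $\Omega$ as over $\BB$, by our choice of origin. On $B_2$ we have $|h-\tilde h|\leq C\tau(1+|a|^2)|r-1|$. Hence, by \eqref{stab2},
\[
\int_\Omega h-\int_\BB h\leq\int_{\Omega\triangle\BB}|h-\tilde h|\leq C\tau\cD(a).
\]
For small $\tau$ we conclude that $F_\Omega(b)\leq-\frac12\cD(a)\leq-c(1+|b|^2)\cA$.
\end{proof}

\section{Perturbations of the Ball}
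In this section $m>0$, and $u_k$ is continued beyond $\BB$ as a solution of its differential equation.

\begin{lem}\label{lem:ellipsoid}
If $\beta_0(m)>\beta$ and $H(1)\neq d(1+2tp_1^2)$, then $\Lambda_2(\Omega)>-M$ for some ellipsoid $\Omega$ of volume $|\BB|$.
\end{lem}
\begin{proof}
Let $\Omega_s=e^{sN}\BB$, where $N$ is symmetric with trace zero. By Lemma \ref{lem:ball}, the lowest eigenspace of $\BB$ is spanned by $u_1,\dots,u_d$. Pull the forms back to $\BB$ and apply first order perturbation theory \cite[Chapter VII]{K}. The right derivatives of the $d$ lowest eigenvalues at $s=0$ are, up to a positive factor, the eigenvalues of the matrix
\[
\frac d{ds}q_{\Omega_s}(u_j,u_k)\Big|_{s=0}=\int_{\partial\BB}(x\cdot Nx)I_{jk}\,dS,
\]
where
\[
I_{jk}=tD^2u_j:D^2u_k+Du_j\cdot Du_k+mu_ju_k-\beta(\partial_r+d-1)(u_ju_k).
\]
The pullback of the $u_k$ contributes nothing, because they lie in the kernel of $q_\BB$.

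On $\partial\BB$, the matrix $I$ has trace $H(1)$ and acts on $x^\perp$ as multiplication by $1+2tp_1^2$. By symmetry,
\[
I_{jk}=(1+2tp_1^2)\delta_{jk}+\bigl(H(1)-d(1+2tp_1^2)\bigr)x_jx_k.
\]
The derivative matrix is therefore a nonzero multiple of $N$. For one of the two choices $N=\pm\mathrm{diag}(1-d,1,\dots,1)$ it has $d-1$ positive eigenvalues. Then $\Lambda_2(\Omega_s)>-M$ for small $s>0$.
\end{proof}

\begin{lem}\label{lem:shell}
If $H(1)>H(0)$, then $\Lambda_2(\Omega)>-M$ for some spherical shell $\Omega$ of volume $|\BB|$.
\end{lem}
\begin{proof}
Let $\Omega=\{\eta<r<r_\eta\}$ with $r_\eta^d=1+\eta^d$. We let $\eta\to0$, with $\tau$ and $m$ fixed. Integration along rays gives $\int_{r=\eta}w^2\leq o(1)\|w\|^2_{H^1(\Omega)}$. Hence
\begin{equation}\label{coercive}
q_\Omega(w)\geq c\|w\|_{H^2(\Omega)}^2\qquad\text{if $w=0$ on }\partial B_{r_\eta}.
\end{equation}
We claim that $q_\Omega$ is positive definite on the functions with mean zero over $\partial B_{r_\eta}$. The radial component is covered by \eqref{coercive}. By \eqref{sector}, it remains to treat degree one, that is, functions $su_1+w$ with $s\in\RR$ and $w$ as in \eqref{coercive}. First,
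\[
d\,q_\Omega(u_1)=\int_{B_{r_\eta}}H-\int_{B_\eta}E-\beta\int_{r=\eta}\rho^2=|\BB|\bigl(H(1)-H(0)\bigr)\eta^d+o(\eta^d).
\]
Next extend $w$ across the hole, with $H^2$ norm at most $C\|w\|_{H^2(\Omega)}$. To get $C$ independent of $\eta$, subtract the best affine approximation on $\{\eta<r<2\eta\}$ and rescale a fixed extension operator. Integration by parts gives
\[
q_{B_{r_\eta}}(u_1,w)=t\int_{r=r_\eta}(u_1)_{rr}w_r\,dS=O(\eta^d)\|w\|_{H^2}.
\]
On $B_\eta$ we have $u_1=O(\eta)$, $Du_1=O(1)$ and $D^2u_1=O(\eta)$. Sobolev's inequality gives $\|Dw\|_{L^2(B_\eta)}=o(1)\|w\|_{H^2}$. So the hole and its boundary contribute $o(\eta^{d/2})\|w\|_{H^2}$, and the same bound holds for $q_\Omega(u_1,w)$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Bessel Functions and the Condition $H(1)>H(0)$}
Put $W=\tau Y$ and $\nu=(d+2)/2$. Then \eqref{ode} and the definition of $Y$ give
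\begin{equation}\label{system}
Mg=rW'+2\nu W,\qquad\Delta_{d+4}W=Mp,\qquad\Delta_{d+4}p=\tau p-W.
\end{equation}
For $M>\tau^2/4$, let $z=\tau/2+i\sqrt{M-\tau^2/4}$. The function $\varphi=W-zp$ solves $\Delta_{d+4}\varphi=z\varphi$, so it is a nonzero multiple of $r^{-\nu}I_\nu(\sqrt z\,r)$. The boundary condition in \eqref{ode} says that $\varphi'(1)+3\varphi(1)$ is real.

\begin{lem}\label{lem:large}
For each $\tau_1>0$ there is $M_1$ such that $H(1)>H(0)$ whenever $\tau\leq\tau_1$ and $M\geq M_1$.
\end{lem}
\begin{proof}
Put $n=d+1$, $Z=rY$ and $\gamma=g'$. Then
\[
Z'+nZ/r=mg,\qquad t(\gamma''+n\gamma'/r-n\gamma/r^2)=\gamma-Z,\qquad\gamma'(1)=-2p_1.
\]
Define
\[
J=Zg+t\gamma\gamma',\qquad G=mg^2-2Z\gamma+\gamma^2-t\gamma'^2+nt\gamma^2/r^2-nJ/r.
\]
Direct computation gives $G(1)=H(1)+1+2tp_1^2$ and $(r^nG)'=nr^{n-2}J-2ntr^{n-3}\gamma^2$. Integrate over $(0,1)$, substitute for $g$ in $J$, and integrate by parts. The result is
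\begin{equation}\label{rellich}
\tau H(1)+\tau=\frac{d+1}2\,\frac{W(1)^2}M+\frac{d-3}2\,p_1^2+\frac{(d+1)(d+3)}2\int_0^1\Bigl(\frac{W^2}M-p^2\Bigr)r^d\,dr.
\end{equation}

Let $M\to\infty$, uniformly in $\tau\leq\tau_1$. The asymptotics of $I_\nu$ \cite[\S10.40]{NIST} give $\varphi'(1)/\varphi(1)\sim M^{1/4}e^{i\pi/4}$, and $\varphi(r)/\varphi(1)\to0$ for $0<r<1$. The function $|\varphi|^2=W^2-\tau Wp+Mp^2$ is subharmonic, hence increasing. So the integral in \eqref{rellich} is $o(|\varphi(1)|^2/M)$.

The boundary condition forces $\arg\varphi(1)\to-\pi/4$ modulo $\pi$. Thus $W(1)^2\sim Mp_1^2\sim|\varphi(1)|^2/2$, and
\[
\tau H(1)+\tau\sim\frac{d-1}2\,\frac{|\varphi(1)|^2}M.
\]
The first equation of \eqref{system} at $r=1$ gives $|\varphi(1)|\geq cM^{3/4}$, so the right side tends to infinity. At $r=0$ it gives $H(0)=O(|\varphi(1)|^2/M^2)$.
\end{proof}

For bounded $M$ and small $\tau$ we pass to the plate without tension. For $M>0$, the minimizer defining $\tau\beta_1$ depends continuously on $(\tau,M)$ down to $\tau=0$. Let $e(M)$ be the minimum at $\tau=0$. There \eqref{system} still holds, with $W(1)=e(M)$.

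Since $u_k$ lies in the kernel of $q_\BB$, the quantities $q_{B_s}(u_k)$ and $q_{B_s}(u_k(\cdot/s))$ have the same derivative at $s=1$. Summing over $k$ gives
\[
\tau H(1)=\frac1{|\partial\BB|}\sum_k\int_\BB\bigl(Mu_k^2-\tau|Du_k|^2-3|D^2u_k|^2\bigr)\,dx.
\]
Therefore, locally uniformly in $M>0$,
\begin{equation}\label{limit}
\tau\bigl(H(1)-H(0)\bigr)\to4Me'(M)-3e(M)\qquad\text{as }\tau\to0.
\end{equation}

\begin{lem}\label{lem:series}
For all $d\geq2$ and $M>0$ we have $4Me'(M)>3e(M)$.
\end{lem}
\begin{proof}
\emph{Step 1: a series for $e$.} Let $\Pi(y)=y(y-1)(y^2-\nu^2)$. At $\tau=0$, the series for the sum of squares of the Kelvin functions \cite[\S10.65]{NIST} shows that $\Theta=|\varphi|^2$ is a positive multiple of $\sum_ks_kM^kr^{4k}$, where
\[
s_k=\frac{16^{-k}\,\Gamma(\nu+1)^2}{k!\,\Gamma(k+\nu+1)\Gamma(2k+\nu+1)},\qquad\frac{s_{k-1}}{s_k}=4\Pi(2k+\nu).
\]
Also $\Delta_{d+4}\Theta=2|\varphi'|^2$. At $r=1$ we have $\varphi'+3\varphi=W'+3W$. Multiplying by $\bar\varphi$ and by $\bar\varphi'$ and taking real parts gives $W'/W=(\Delta_{d+4}\Theta+3\Theta')/(\Theta'+6\Theta)$ there. By \eqref{system},
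\[
\frac M{e(M)}=\frac{\sum_j(2j+2\nu)(4j+3)s_jM^j}{\sum_k(2k+3)s_kM^k}.
\]
After logarithmic differentiation, the lemma becomes $\sum_nC_nM^n>0$, where
\[
C_n=\sum_{j+k=n}s_js_k(2j+2\nu)(4j+3)(2k+3)(1-4j+4k).
\]

\emph{Step 2: a criterion for $C_n>0$.} Fix $n\geq3$ and put $L=n+\nu$. Give $\delta=j-k$ the symmetric probability weights $w(\delta)$ proportional to $s_js_k$, with averages $\langle\cdot\rangle$. Set
\[
V=\langle\delta^2\rangle,\qquad X=4\langle\delta^4-\delta^2\rangle\geq0.
\]
Discarding odd powers of $\delta$, we see that $C_n$ is a positive multiple of
\[
T=(n+2\nu)(n+\tfrac32)(n+3)-KV+X,\qquad K=4n^2+25n+14\nu+\tfrac{25}2.
\]
The weights satisfy
\begin{equation}\label{ratio}
\frac{w(\delta+2)}{w(\delta)}=\frac{\Pi(L-\delta)}{\Pi(L+\delta+2)}=\prod_{c}\frac{c-\delta-1}{c+\delta+1},
\end{equation}
where $c$ runs over $n+1$, $L$, $L+1$ and $n+2\nu+1$. So $w(\delta)\Pi(L+\delta)$ is invariant under $\delta\mapsto2-\delta$, which gives the Stein-type identity $\langle(\delta-1)\Pi(L+\delta)\rangle=0$. Expanding it and dividing by $L-1$, we get
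\begin{equation}\label{stein}
QV+\frac{2L-1}{2L-2}X=nL(n+2\nu),\qquad Q=4L^2-5L+2-2\nu^2>0.
\end{equation}
Eliminating $V$ gives $QT\geq(n+2\nu)G+(Q+K)X$, where, with $\nu=2+u$,
\begin{align*}
G&=-G_0+(4n^3-19n+\tfrac{27}2)u+(2n^2-5n+9)u^2,\qquad G_0=\tfrac n2(4n+9)(2n+7),\\
Q+K&=\tfrac12(4n+9)^2+(8n+17)u+2u^2.
\end{align*}
Let
\[
x_n=\frac{n(n+4)(2n+7)}{4n+9}.
\]
The polynomial $(n+2\nu)G+(Q+K)x_n$ in $u$ has zero constant term and positive coefficients of $u^2$ and $u^3$. Since $(8n+17)x_n\geq G_0$, its linear coefficient is at least $4n^4+12n^3-42n^2-94n+54$, which is positive for $n\geq3$. Hence $C_n>0$ whenever $X>x_n$.

\emph{Step 3: the bound $X>x_n$.} For $\delta\geq0$, the ratios \eqref{ratio} increase with $\nu$. So $|\delta|$ increases stochastically with $\nu$, and $X$ increases too. For $n=3$ and $\nu=5/2$ we have $w(3)/w(1)=49/935$, so $X>14>13=x_3$. Thus $C_3>0$ for $d\geq3$.

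For $n\geq4$ it suffices to take $\nu=2$. Formula \eqref{ratio} gives
\[
\begin{array}{c|cccccc}
n&4&5&6&7&8&9\\\hline
X>&23&30&42&54&68&83\\
x_n<&20&27&35&44&54&66
\end{array}
\]
For $n\geq10$ we use Laguerre's theorem \cite[Chapter VIII]{Levin}. It implies that multiplying the $j$th coefficient of a real polynomial by $1/(\Gamma(j+3)\Gamma(2j+3))$ preserves the property of having only real zeros. Apply this to $(1+y)^n$, reverse the coefficients, and apply it again. We find that $\sum_js_js_{n-j}y^j$ has only real zeros, which must be negative.

By a classical argument, $\delta$ is then distributed as a sum of independent variables with values $\pm1$. Such a variable, with variance $\sigma^2\leq1$, has fourth cumulant $\sigma^2(4-6\sigma^2)\geq-2\sigma^2$. Hence $\langle\delta^4\rangle\geq3V^2-2V$, that is, $X\geq12V(V-1)$. If $X\leq x_n$, then \eqref{stein} gives
\[
V\geq\frac{n+4}{4n+11}\Bigl(n+2-\frac{(2n+3)(2n+7)}{(2n+2)(4n+9)}\Bigr)\geq\frac{(n+4)(n+1.4)}{4n+11}\geq\frac{n+2.4}4.
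\]
For $n\geq10$ this yields the contradiction
\[
X\geq\tfrac34(n+2.4)(n-1.6)>\tfrac12n^2+\tfrac{21}8n+1.1>x_n.
\]
So $C_n>0$ for all $n\geq4$.

\emph{Step 4: the first terms.} Put $y=s_1M$ and $c_n=C_n/s_1^n$. For $\nu\geq2$,
\[
c_0=18\nu\geq36,\qquad c_1=24\nu-126\geq-78,\qquad c_2=\frac{14(\nu+1)(2\nu^2-\nu+27)}{(\nu+3)(\nu+4)}\geq46.2.
\]
The quadratic $36-78y+46y^2$ is positive, which finishes the proof for $d\geq3$. For $d=2$ we have $c_3=-207/700>-0.3$ and $c_4>1$. The remaining terms up to degree four are then at least $y^2(0.2-0.3y+y^2)>0$.
\end{proof}

\section{Proofs of the Main Results}
\begin{proof}[Proof of Theorem \ref{thm1}]
Scale so that $R=1$. Theorem A covers $0\leq\beta<1$. For $1\leq\beta\leq\frac{2d+3}{d+3}$, write $\beta=\beta_1(m)$ and apply Lemma \ref{lem:ball} and Proposition \ref{prop:all}. As $\alpha\to-\infty$ with $\tau$ fixed, $M\to\infty$, so Lemmas \ref{lem:shell} and \ref{lem:large} provide a shell that violates \eqref{main}.

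Finally, let $\alpha>0$ and let $\Omega$ be a shell of volume $|\BB|$ and small thickness $h$. Integration along rays gives
\[
\int_\Omega u^2\leq Ch\int_{\partial\Omega}u^2+Ch^2\int_\Omega|Du|^2.
\]
Hence $\Lambda_1(\Omega)\to\infty$ as $h\to0$, and \eqref{main} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Again let $R=1$. For $0<\beta<1$ we have $\Lambda_1(\BB)<0\leq\Lambda_2(\BB)$. Lemmas \ref{lem:ball} and \ref{lem:cross} then show that
\[
\alpha_c=-\tau\beta_1(m_c)=-\tfrac{d+2}2\tau+O(\tau^2).
\]
For $\alpha_c\leq\alpha\leq0$, the inequality and its equality case follow from Theorem A and Proposition \ref{prop:small}. For $\alpha>0$ the inequality fails by Theorem \ref{thm1}. It remains to show that it fails for every $m>m_c$.

First suppose $M\leq M_0$, so that $\beta_0(m)>\beta$. If $H(1)\neq d(1+2tp_1^2)$, Lemma \ref{lem:ellipsoid} applies. Otherwise $p_1>0$ by the maximum principle, so $H(1)>d\geq d\,g(0)^2=H(0)$ and Lemma \ref{lem:shell} applies.

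Now suppose $M\geq M_0$, and take $M_1$ from Lemma \ref{lem:large} with $\tau_1=1$. That lemma gives $H(1)>H(0)$ for $M\geq M_1$. On the compact interval $M_0\leq M\leq M_1$, the same inequality holds for all sufficiently small $\tau$, by \eqref{limit} and Lemma \ref{lem:series}. Lemma \ref{lem:shell} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the min-max principle and the density of $H^2(\Omega)$ in $H^1(\Omega)$, the quotient $\Lambda_2(\Omega;\tau,\tau\alpha)/\tau$ decreases to $\lambda_2(\Omega;\alpha)$ as $\tau\to\infty$. Apply Theorem \ref{thm1} and pass to the limit.
\end{proof}

\end{document}
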